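\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Complete metrics of constant $Q$-curvature with singular sets of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a $k$-dimensional submanifold of a closed $n$-manifold whose $Q$-curvature of order $2m<n$ is positive. We prove that the complement of $\Sigma$ and a suitable finite set carries a complete conformal metric of constant positive $Q$-curvature if and only if $k$ exceeds an even number of the values $\frac{n-2m}{2}+2j$, $0\le j\le m-1$. For even $m$ we also solve the Loewner--Nirenberg problem for the $Q$-curvature on every compact manifold with boundary, in the class of weak solutions with finitely many Delaunay singularities. For all $m$ we obtain smooth solutions after removing finitely many small balls. No maximum principle and no nondegeneracy is assumed.
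\end{abstract}

\section{Introduction and main results}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$, and let $1\le m<n/2$ be an integer. Our subject is the equation
\begin{equation}\label{main}
P_g u=u^p,\qquad u>0,\qquad p=\frac{n+2m}{n-2m}.
\end{equation}
Here $P_g$ is the GJMS operator \cite{GJMS,GZ}. It is a natural, formally self-adjoint differential operator with principal part $(-\Delta_g)^m$, and it equals $(-\Delta)^m$ on $\R^n$. With $\beta=\frac{n-2m}2$ it satisfies $P_{u^{2/\beta}g}\,\phi=u^{-p}P_g(u\phi)$. We normalize the $Q$-curvature by $Q_g=P_g1$, so that \eqref{main} says that $u^{2/\beta}g$ has $Q$-curvature one.

Isolated singularities of \eqref{main} are by now well understood in the flat case. Frank and K\"onig \cite{FK} proved for $m=2$ that every singular solution on $\R^n\setminus\{0\}$ has the form $|x|^{-\beta}D(-\ln|x|)$ with $D$ positive and periodic, possibly constant. We call such a $D$ a \emph{Delaunay profile}. Other orders are treated in \cite{K,ADKRWY}, and local asymptotics in \cite{JX}. One aim of this classification was the construction of complete metrics of constant $Q$-curvature; see \cite{ACORS} for isolated singularities. We use Delaunay solutions here to treat singular sets of positive dimension.

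In the second order case the dimension $k$ of a singular submanifold decides the sign of the curvature. Positive scalar curvature goes with $k\le\frac{n-2}2$, by Schoen--Yau \cite{SY} and Mazzeo--Pacard \cite{MP}. Negative scalar curvature goes with $k>\frac{n-2}{2}$, which includes boundaries, by Loewner--Nirenberg \cite{LN} and Aviles--McOwen \cite{AM}.

For $m=2$, Chang, Hang and Yang \cite{CHY} bounded the dimension by $\frac{n-4}2$ under hypotheses that include positive scalar curvature, and Hyder and Sire \cite{HS} constructed solutions for $0<k<\frac{n-4}2$. This cannot be the whole picture, since for even $m$ hyperbolic space has positive $Q$-curvature. Assuming a polyhomogeneous expansion of $u$ with leading exponent $-\beta$, Gonz\'alez, Mazzeo and Sire \cite{GMS} found a restriction on the sign of
\begin{equation}\label{gms}
\Gamma\big(\tfrac n4-\tfrac k2+\tfrac m2\big)\big/\Gamma\big(\tfrac n4-\tfrac k2-\tfrac m2\big).
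\end{equation}
It leaves room for further ranges of $k$ above $\beta$. The solutions known to us in these ranges are symmetric, such as products $\Sph^{n-k-1}\times\HH^{k+1}$ and radial large solutions \cite{BGY}, or perturbative, such as those of G.~Li near Poincar\'e--Einstein metrics \cite{Li}.

We call $k$ \emph{admissible} if
\[
\#\{j\in\{0,\dots,m-1\}:\ \beta+2j<k\}\quad\text{is even.}
\]
For $m=2$ this means $k\le\frac{n-4}2$ or $k>\frac n2$. The value $k=n-1$ is admissible exactly when $m$ is even. In terms of
\[
\Theta(z)=\prod_{j=0}^{m-1}(\beta+2j+z)(\beta+2j-k-z),
\]
admissibility means that $\Theta(-\delta)>0$ for small $\delta>0$. The number $\Theta(0)$ has the sign of \eqref{gms}. If it vanishes, the zero is simple.

We say that $u$ has a \emph{Delaunay singularity} at $x_0$ if $u=d^{-\beta}(D(-\ln d)+O(d^\kappa))$ as $d=\dist(\cdot,x_0)\to0$, for some Delaunay profile $D$ and some $\kappa>0$.

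\begin{theorem}\label{thm1}
Let $M$ be closed with $Q_g>0$, and let $\Sigma\neq\emptyset$ be a smooth closed submanifold of dimension $1\le k\le n-2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some finite set $F\subset M\setminus\Sigma$ there is a complete metric $u^{2/\beta}g$ on $M\setminus(\Sigma\cup F)$ with $Q$-curvature one.
\item[(b)] The dimension $k$ is admissible.
\end{enumerate}
If they hold, $u$ can be chosen to have Delaunay singularities at the points of $F$, to solve \eqref{main} in distributions on $M\setminus\Sigma$, and to satisfy, as $r=\dist(\cdot,\Sigma)\to0$,
\begin{equation}\label{asym}
r^{2m}u^{p-1}\sim
\begin{cases}
\Theta(0)&\text{if }\Theta(0)>0,\\[1mm]
\dfrac{|\Theta'(0)|}{(p-1)\ln(1/r)}&\text{if }\Theta(0)=0.
\end{cases}
\end{equation}
\end{theorem}

The theorem applies, for example, to every submanifold of the round sphere of these dimensions. The necessity of (b) requires no assumption on the asymptotics of $u$ or on its scalar curvature. It is local and holds even for weak supersolutions (Proposition \ref{obstruction}).

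For a boundary, no hypothesis on $g$ is needed.

\begin{theorem}\label{thm2}
Let $M$ have non-empty smooth boundary, and let $c^{p-1}=\beta(\beta+1)\cdots(\beta+2m-1)$, $c>0$.
\begin{enumerate}
\item[(i)] If $m$ is even, then \eqref{main} has a distributional solution in the interior of $M$ with $u\sim c\,\dist(\cdot,\partial M)^{-\beta}$ at $\partial M$, which is smooth and positive apart from finitely many Delaunay singularities.
\item[(ii)] For every $m$ one can remove from the interior of $M$ finitely many disjoint closed geodesic balls, of arbitrarily small total volume, so that on the remaining open set $\Omega$ the equation $P_gu=(-1)^mu^p$ has a smooth positive solution with $u\sim c\,\dist(\cdot,\partial\Omega)^{-\beta}$ at $\partial\Omega$.
\end{enumerate}
In both cases $u^{2/\beta}g$ is complete.
\end{theorem}

The sign $(-1)^m$ is that of the $Q$-curvature of hyperbolic space. Part (i) shows that $\Delta^2u=u^{\frac{n+4}{n-4}}$ has a positive weak solution blowing up at the boundary in \emph{every} smooth bounded domain of $\R^n$, $n\geq5$. The resulting metrics have both hyperbolic and Delaunay ends, which is impossible for constant scalar curvature.

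Our construction chooses the set $F$, and $F$ is large. We do not decide whether it can be taken empty when $k>\beta$. In particular, the existence of everywhere smooth solutions on an arbitrary given domain is left open. In the ranges covered by \cite{MP,HS}, those papers need no additional points.

The proofs differ from their second order counterparts. The Loewner--Nirenberg theorem rests on comparison, which is not available. The method of \cite{MP,HS} rests on a radial solution that connects the singular profile $r^{-\beta}$ to the faster decaying $r^{2m+k-n}$, and for $k>\beta$ the latter function no longer decays faster. We start instead from a strict supersolution, which is easy to find. Its defect $P_gu-u^p$ need not be small, but it is positive. A small Delaunay solution with two nearby singular points looks from afar like a positive multiple of the fundamental solution. Many of them can therefore replace the defect, up to an error which is small in the weak topology.

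Such dipoles were used in \cite{MPU,BR}, and we follow \cite{MPU} in letting the Delaunay parameters vary. Removing a defect by a large number of small gluings goes back to Taubes \cite{Ta}, in another setting. Delaunay ends also serve as local building blocks in the recent second order work \cite{LZ}. The linear result in the appendix is an $L^q$ version of a statement from Mazzeo's edge theory \cite{Ma}, which is also used in \cite{Li}. We give a direct proof.

\section{Supersolutions near the singular set}\label{sec2}

In this section $\Sigma$ is either as in Theorem \ref{thm1}, or $\Sigma=\partial M$ and $k=n-1$. Let $X=M\setminus\Sigma$, and let $r:X\to(0,1]$ be smooth and equal to the distance to $\Sigma$ near $\Sigma$. Set
\[
t=-\ln r,\qquad h=r^{-2}g,\qquad u=r^{-\beta}v .
\]
Then $(X,h)$ is complete with bounded geometry, $P_h=r^{\beta+2m}P_g\,r^{-\beta}$, and \eqref{main} becomes $P_hv=v^p$. Function spaces on $X$ refer to $h$. Near $\Sigma$ the volume element of $h$ is comparable to $e^{kt}\,dt\,d\omega$, where $d\omega$ is the measure on the unit normal bundle.

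In Fermi coordinates $(y,z)\in\R^k\times\R^{n-k}$ we have $r=|z|$ and $g=g_\Sigma(y)+|dz|^2+O(r)$. Moreover $(-\Delta_z)^mr^{-\beta-\gamma}=\Theta(\gamma)r^{-\beta-\gamma-2m}$. Hence, for functions of $t$ alone,
\begin{equation}\label{radial}
P_hf=\Theta(\partial_t)f+O(r)\sum_{i\le2m}|f^{(i)}|\qquad\text{near }\Sigma.
\end{equation}
We will use the symmetry $\Theta(z-k)=\Theta(-z)$. We will also use the function $\sigma(x)=(1+e^{-x})^{-1}$, which satisfies $\sigma'=\sigma(1-\sigma)$ and $|\sigma^{(i)}|\le C_i\sigma'$ for $i\ge1$.

We begin with the obstruction, for which we use the test function method of \cite{MiPo}.

\begin{proposition}\label{obstruction}
Suppose that $k$ is not admissible. Let $0\le v\in L^p_{\rm loc}(\{t>t_0\})$ satisfy $P_hv\ge v^p$ in distributions. Then $\int^\infty v^{1/\beta}\,dt<\infty$ along almost every geodesic normal to $\Sigma$.
\end{proposition}

\begin{proof}
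Either $\Theta(0)<0$, or $\Theta(0)=0<\Theta'(0)$. Let $\eta(t)=e^{\delta T}\sigma(\delta(t-T))$. Then $\eta\le\min(e^{\delta t},e^{\delta T})$ and $0<\eta'\le\delta\eta$. For a small $\delta\in(0,1)$ independent of $T$,
\[
\Theta(-\partial_t)\eta=\Theta(0)\eta-\Theta'(0)\eta'+O(\delta)\eta'\le0 .
\]
Fix a large $t_1>t_0+1$ and a cutoff $\zeta_0(t)$ which vanishes for $t\le t_1-1$ and equals one for $t\ge t_1$. Let $\zeta(t)=\chi(t/R)^a$, where $R>t_1$, the cutoff $\chi$ equals one on $(-\infty,1]$ and zero on $[2,\infty)$, and $a\ge2mp'$ is an integer. Then $|\zeta^{(i)}|\le CR^{-1}\zeta^{1/p}$ for $1\le i\le2m$. By \eqref{radial} and the symmetry of $\Theta$, the function $\phi=e^{-kt}\eta\,\zeta_0\zeta$ satisfies
\[
P_h\phi\le Ce^{-kt}\eta\,\zeta^{1/p}\big(e^{-t}+R^{-1}\mathbf 1_{[R,2R]}\big)\qquad\text{for }t\ge t_1 .
\]
The region $t\le t_1$ contributes to $\int vP_h\phi$ an amount bounded independently of $T$ and $R$. Young's inequality therefore gives
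\[
\int v^p\phi\le\int v\,P_h\phi\le\frac12\int v^p\phi+C+Ce^{\delta T}R^{1-p'} .
\]
Letting $R\to\infty$ and then $T\to\infty$, we obtain $\iint_{t>t_1}v^pe^{\delta t}\,dt\,d\omega<\infty$. Since $p\beta>1$, the claim follows from Fubini's theorem and H\"older's inequality.
\end{proof}

In the admissible dimensions there are complete strict supersolutions.

\begin{lemma}\label{super}
Let $k$ be admissible and $Q_g>0$. There are $\delta>0$ and a smooth $v_0>0$ on $X$ such that $r^{-\beta}v_0$ satisfies \eqref{asym} and
\[
0<f_0:=P_hv_0-v_0^p\le Cr^\delta\qquad\text{on }X.
\]
\end{lemma}

\begin{proof}
Fix a small $\delta\in(0,\frac12)$. Let $\zeta$ be a cutoff which equals one near $\Sigma$ and is supported where \eqref{radial} holds. We have $P_hr^\delta=(\Theta(-\delta)+O(r))r^\delta$ near $\Sigma$, and $P_hr^\beta=r^{\beta+2m}Q_g>0$ everywhere. Thus for large $A$ the function $v_1=\zeta r^\delta+Ar^\beta$ is comparable to $r^\delta$ and satisfies $P_hv_1\ge c_0v_1$ with $c_0>0$. Choose $\varepsilon_0>0$ with $p(2\varepsilon_0)^{p-1}\le c_0/2$, and multiply $v_1$ by a positive constant so that $v_1\le\varepsilon_0$.

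Next we define profiles $y_T(t)$. If $\Theta(0)>0$, let $y_T=\Theta(0)^{1/(p-1)}\sigma$ with $\sigma=\sigma(\delta(t-T))$. Since $1-\sigma^{p-1}\ge\min(1,p-1)(1-\sigma)$ and $\delta$ is small,
\begin{equation}\label{margin}
c_1\sigma(1-\sigma)\le\Theta(\partial_t)y_T-y_T^p\le C\sigma(1-\sigma),\qquad c_1>0.
\end{equation}

If $\Theta(0)=0$, then $\Theta(z)=z\Theta_1(z)$ with $\Theta_1(0)=\Theta'(0)<0$. All roots of $\Theta$ are real. Hence the equation $\Theta(\partial_t)y=|y|^p$ has a one-dimensional $C^1$ center manifold at the origin, tangent to the constant functions \cite{V}. The coordinate $x=\Theta_1(\partial_t)y/\Theta_1(0)$ satisfies $x'=|y|^p/\Theta'(0)$. On the center manifold, $y=x(1+o(1))$ and $y^{(i)}=o(x)$ for $1\le i\le 2m$. A small $x(0)>0$ thus gives a positive solution $y_*$ on $[0,\infty)$ with $y_*^{p-1}\sim|\Theta'(0)|/((p-1)t)$. We put $y_T=y_*(\cdot+T)$.

In both cases $|y_T^{(i)}|\le Cy_T\le C'$ for $i\le 2m$, and $y_T\to0$ locally uniformly as $T\to\infty$. By \eqref{radial},
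\[
P_h(\zeta y_T)-(\zeta y_T)^p=\zeta\big(\Theta(\partial_t)y_T-y_T^p\big)+o(1)r^\delta
\]
uniformly on $X$. For $v_0=\zeta y_T+v_1$ we deduce
\[
f_0\ge\zeta\big(\Theta(\partial_t)y_T-y_T^p\big)+\big(c_0-o(1)-pv_0^{p-1}\big)v_1 .
\]
For large $T$ this is positive wherever $y_T\le\varepsilon_0$, which in the second case is everywhere. In the first case the remaining points have $t\ge T-C$. There \eqref{margin} bounds the first term below by a positive multiple of $e^{\delta T}r^\delta$, while the second is at least $-Cr^\delta$. So $f_0>0$ for large $T$. Once $T$ is fixed, the upper bound and the asymptotics follow from the same formulas.
\end{proof}

We need the following linear result, which is proved in the appendix.

\begin{proposition}\label{linear}
Let $V\in C^\infty(X)$ be real and converge uniformly to a constant at $\Sigma$, and let $L=P_h-V$. For every $q\in(2,\infty)$ outside a countable set there is a bounded operator $G_0:L^q\to W^{2m,q}$ such that $1-LG_0$ is compact on $L^q$.
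\end{proposition}

Strictness of the supersolution allows us to remove the cokernel.

\begin{lemma}\label{surj}
In Lemma \ref{super} one can choose $v_0$, together with $q>n$ and $\nu>0$, such that $f_0\in r^\nu L^q$ and $L=P_h-pv_0^{p-1}$ has a bounded right inverse $G:r^\nu L^q\to r^\nu W^{2m,q}$.
\end{lemma}

\begin{proof}
Fix $q>\max(n,2k/\delta)$ as in Proposition \ref{linear}, and write $LG_0=1-E$. The annihilator $\mathcal Z\subset L^{q'}$ of the range of $L$ is finite-dimensional. Its elements solve $L\psi=0$. They belong to $W^{2m,q}$, by local elliptic estimates and $q'<q$. Choose $0\le\varphi\in C_c^\infty(X)$ with $\int\varphi\psi^2>0$ for all $\psi\in\mathcal Z\setminus\{0\}$.

We claim that $L_\theta=L-\theta\varphi$ is onto for small $\theta\ne0$. Its range is closed, since $L_\theta G_0$ is Fredholm. If the claim fails, then along a sequence $0\neq\theta\to0$ there are unit vectors $\psi_\theta\in L^{q'}$ annihilating this range. They satisfy $\psi_\theta=E^*\psi_\theta+\theta(\varphi G_0)^*\psi_\theta$, so a subsequence converges strongly to some $\psi\in\mathcal Z\setminus\{0\}$. But
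\[
0=\int\psi_\theta L_\theta\psi=-\theta\int\varphi\psi_\theta\psi ,
\]
which gives $\int\varphi\psi^2=0$, a contradiction.

Since $L_\theta$ is onto and $L_\theta G_0$ is Fredholm, $L_\theta$ has a bounded right inverse. Replace $v_0$ by $(v_0^{p-1}+\theta\varphi/p)^{1/(p-1)}$. For small $\theta$ this preserves the conclusions of Lemma \ref{super} and turns $L$ into $L_\theta$. Finally, $r^{-\nu}Lr^\nu-L:W^{2m,q}\to L^q$ has norm $O(\nu)$, so right invertibility persists for small $\nu\in(0,\delta/2)$. For such $\nu$ we have $r^{\delta-\nu}\in L^q$.
\end{proof}

We can now solve the equation for all sources that are weakly close to a fixed nonnegative one.

\begin{proposition}\label{outer}
Let $k$ be admissible, $Q_g>0$ and $\frac n{2m}<s<\infty$. There are a function $0\le\mu\in C_c^\infty(X)$, a compact neighborhood $K\subset X$ of its support, a compact linear operator $\mathcal G$ from $L^s(K)$ to a Banach space, and $\eta>0$ with the following property. Whenever $\|\mathcal G(S-\mu)\|\le\eta$, the equation
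\[
P_gU=U^p+S\qquad\text{on }X
\]
has a positive continuous distributional solution $U=U[S]$ satisfying \eqref{asym}. These solutions are uniformly bounded on $K$. If such sources satisfy $S_i\rightharpoonup S$, then $U[S_i]\to U[S]$ locally uniformly.
\end{proposition}

\begin{proof}
Let $\mathcal B=r^\nu(L^q\cap C_b)$, which contains $r^\nu W^{2m,q}$. Put
\[
N(\phi)=(v_0+\phi)^p-v_0^p-pv_0^{p-1}\phi .
\]
The functions $v_0$ and $r^\nu/v_0$ are bounded, and the latter tends to zero at $\Sigma$. On the ball $\|\phi\|_{\mathcal B}\le3\eta$ with $\eta$ small we therefore have $|\phi|\le v_0/2$ and $|N(\phi_1)-N(\phi_2)|\le C\eta|\phi_1-\phi_2|$. Fix $\eta$ so that $GN$ has Lipschitz constant at most $1/3$ there. Then choose a cutoff $\varphi\in C_c^\infty(X)$ with $\|G((1-\varphi)f_0)\|_{\mathcal B}\le\eta$. Set $\mu=r^{-\beta-2m}\varphi f_0$ and fix $K$.

Let $\Pi$ be a properly supported interior parametrix of $L$, so that $L\Pi=1-R$ with $R$ smoothing. Define $\mathcal GS=(\Pi+GR)(r^{\beta+2m}S)$. Then $L\mathcal GS=r^{\beta+2m}S$. The operator $\mathcal G:L^s(K)\to\mathcal B$ is compact, because $W^{2m,s}$ embeds locally compactly in $C^0$. The map
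\[
\phi\mapsto G\big(N(\phi)-(1-\varphi)f_0\big)+\mathcal G(S-\mu)
\]
is a contraction of the ball. Its fixed point depends continuously on $\mathcal GS$, and $U=r^{-\beta}(v_0+\phi)$ has all the stated properties.
\end{proof}

\section{Replacing the source by Delaunay ends}\label{sec3}

From now on $s$ is defined by
\[
2m-\frac ns=\frac1{12n}.
\]
Thus $1<s<n$, the space $W^{2m,s}$ embeds in $C^0$, and $(2m-1)s<n$.

\subsection{Perturbations of the cylinder}

Let $\mathcal C=\R\times\Sph^{n-1}$, with axial coordinate $\tau$. On spherical harmonics of degree $l$,
\[
P_{\mathcal C}=\prod_{j=0}^{m-1}\big(-\partial_\tau^2+(\beta+2j+l)^2\big).
\]
The constant Delaunay profile $a_0$ is given by $a_0^{p-1}=\prod_j(\beta+2j)^2$. Let $L_{\mathcal C}=P_{\mathcal C}-pa_0^{p-1}$. We have
\[
\prod_j(\beta+2j+1)^2>\prod_j(\beta+2j)(\beta+2j+2)=pa_0^{p-1}.
\]
Hence $L_{\mathcal C}$ has no imaginary indicial root for $l\ge1$. For $l=0$ it has exactly two, $\pm i\omega_0$ with $\omega_0>0$, and they are simple.

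Consider the radial equation $P_{\mathcal C}w=w^p$ for even $2\pi$-periodic functions of $\omega\tau$, with $\omega$ as a parameter. At $(a_0,\omega_0)$ the kernel of the linearization is spanned by the cosine, and the corresponding eigenvalue has nonzero derivative in $\omega$. Bifurcation from a simple eigenvalue \cite{CR} gives solutions $a_0+a\cos(\omega_a\tau)+O(a^2)$ with $\omega_a=\omega_0+O(a)$. Including translates, we obtain Delaunay profiles $D_z$ for small $z\in\mathbb C$, continuous in $z$ with values in $C^{2m}_{\rm loc}$, such that
\begin{equation}\label{delaunay}
\|D_z-a_0\|_{C^{2m}(\R)}\le C|z|,\qquad
\|D_z-a_0-\re(ze^{i\omega_0\tau})\|_{C^{2m}([0,1])}\le C|z|^2 .
\end{equation}
For $m=2$ these are the solutions of \cite{FK} close to the constant one.

Fix $\kappa\in(0,\frac12)$ so that $\pm i\omega_0$ are the only indicial roots with real part in $[-\kappa,\kappa]$. Let $\chi_+(\tau)$ be a cutoff which vanishes for $\tau\le0$ and equals one for $\tau\ge1$. Put
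\[
\mathcal X=(\cosh\tau)^{-\kappa}W^{2m,s}(\mathcal C)\times\mathbb C,\qquad
\mathcal Y=(\cosh\tau)^{-\kappa}L^s(\mathcal C).
\]
For $\xi=(\psi,z)\in\mathcal X$, small in the second formula, define
\[
\mathcal L\xi=L_{\mathcal C}\big(\psi+\chi_+\re(ze^{i\omega_0\tau})\big),\qquad
w_\xi=a_0+\psi+\chi_+(D_z-a_0).
\]

\begin{lemma}\label{inner}
The operator $\mathcal L:\mathcal X\to\mathcal Y$ has a bounded right inverse $\mathcal R$. For small $\xi$,
\[
P_{\mathcal C}w_\xi-w_\xi^p=\mathcal L\xi-\mathcal N(\xi),\qquad\|\mathcal N(\xi)\|_{\mathcal Y}\le C\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
A translation invariant elliptic operator on a cylinder is an isomorphism between exponentially weighted Sobolev spaces when the weight is not the real part of an indicial root. The solutions for two such weights differ by exponential solutions belonging to the roots in between \cite{LM}. Hence for $f\in\mathcal Y$ there are unique $\psi_\pm\in e^{\pm\kappa\tau}W^{2m,s}$ with $L_{\mathcal C}\psi_\pm=f$, and $\psi_+-\psi_-=\re(ze^{i\omega_0\tau})$. Take $\mathcal Rf=((1-\chi_+)\psi_++\chi_+\psi_-,z)$.

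For $\tau\ge1$ we have $\mathcal N(\xi)=(D_z+\psi)^p-D_z^p-pa_0^{p-1}\psi=O(\|\xi\|\,|\psi|)$. The same holds for $\tau\le0$ with $a_0$ in place of $D_z$. For $0\le\tau\le1$, \eqref{delaunay} gives $\mathcal N(\xi)=O(\|\xi\|^2)$ pointwise.
\end{proof}

\subsection{The gluing}\label{gluing}

\begin{proposition}\label{glue}
Let $k$ be admissible and $Q_g>0$. There are a finite set $F\subset X$ and a smooth positive solution of \eqref{main} on $X\setminus F$ which satisfies \eqref{asym} and has Delaunay singularities at the points of $F$.
\end{proposition}

\begin{proof}
Let $\mu$, $K$, $\mathcal G$ and $U[\cdot]$ be as in Proposition \ref{outer}. The construction depends on a small parameter $\ell>0$. All constants in Steps 1--4 are independent of $\ell$ and of the index $j$.

\emph{Step 1: the ansatz.} For a fixed large $b$ we choose points $x_1,\dots,x_J$, at mutual distance at least $3\ell$ and in a fixed compact subset of the interior of $K$, such that
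\begin{equation}\label{points}
b\,\ell^n\sum_j\delta_{x_j}\rightharpoonup\mu\,dv_g\qquad\text{as }\ell\to0 .
\end{equation}
To do so, divide a neighborhood of the support of $\mu$, up to a null set, into finitely many small open pieces $A$. In each take $\lfloor b^{-1}\ell^{-n}\int_A\mu\,dv_g\rfloor$ points of a maximal $3\ell$-separated subset of $M$. This is possible for large $b$ and small $\ell$, because $\mu$ is bounded. Then let the size of the pieces tend to zero slowly. Note that $J\ell^n\le C$.

Around $x_j$ we use Fermi coordinates along a geodesic through $x_j$. In these coordinates $g$ is Euclidean at the points of an axis $\R e$, $|e|=1$, and has uniformly bounded derivatives. Let $\Gamma_0=c_{n,m}|x|^{2m-n}$, $c_{n,m}>0$, be the fundamental solution of $(-\Delta)^m$. Define $\varepsilon$ by
\begin{equation}\label{eps}
a_0(2\varepsilon)^\beta=c_{n,m}\,b\,\ell^n .
\end{equation}
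Since $2<n/\beta\le2n$, we have $\varepsilon=o(\ell^2)$ and $\varepsilon\ge\ell^{2n}/C$. Put
\[
\rho=\frac{|x-\varepsilon e|\,|x+\varepsilon e|}{2\varepsilon},\qquad
d=\min_\pm|x\pm\varepsilon e|,\qquad
\vartheta=\frac d\rho,\qquad
\tau=\ln\frac{|x+\varepsilon e|}{|x-\varepsilon e|}.
\]
The metric $\rho^{-2}|dx|^2$ identifies $(\R^n\cup\{\infty\})\setminus\{\pm\varepsilon e\}$ with $\mathcal C$, and
\[
(-\Delta)^m(\rho^{-\beta}w)=\rho^{-\beta-2m}P_{\mathcal C}w .
\]
Let $o\in\mathcal C$ correspond to $\infty$. Then $\vartheta$ is comparable to $\min(1,\dist_{\mathcal C}(\cdot,o))$. On $\{|x|<\ell\}$ we have
\begin{equation}\label{sizes}
\vartheta\ge\varepsilon/\ell,\qquad d\le2\ell e^{-|\tau|}.
\end{equation}

Let $\chi\in C_c^\infty(B_1)$ be a cutoff equal to one on $B_{1/2}$, and let $\chi_j=\chi(x/\ell)$ in the $j$-th chart. Given $\xi_1,\dots,\xi_J\in\mathcal X$ with $\|\xi_j\|\le\ell^{1/4}$, we set
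\[
\Psi_j=\rho^{-\beta}w_{\xi_j},\qquad
S=-\sum_j[P_g,\chi_j]\Psi_j,\qquad
U=U[S],\qquad
u=U+\sum_j\chi_j\Psi_j .
\]
Step 2 will show that $U[S]$ is defined. On $\{|x|<\ell\}$ let
\[
I_j=p\Psi_j\int_0^1(U+\theta\chi_j\Psi_j)^{p-1}d\theta-\Psi_j^p,\qquad
E_j=\rho^{\beta+2m}\Big(I_j-\big(P_g-(-\Delta)^m\big)\Psi_j\Big),
\]
and extend $E_j$ by zero to $\mathcal C$. The supports of the $\chi_j$ are disjoint, and
\[
\chi_jI_j=(U+\chi_j\Psi_j)^p-U^p-\chi_j\Psi_j^p .
\]
Let $F$ consist of the points $\pm\varepsilon e$ of all the charts. Then, on $X\setminus F$,
\begin{equation}\label{identity}
P_gu-u^p=\sum_j\chi_j\,\rho^{-\beta-2m}\big(\mathcal L\xi_j-\mathcal N(\xi_j)-E_j\big).
\end{equation}

We record two estimates for $w=w_{\xi_j}$, in which $\nabla$ and its norm refer to $\mathcal C$. Since $|\partial^\alpha\ln\rho|\le Cd^{-|\alpha|}$ for $\alpha\neq0$,
\begin{equation}\label{deriv}
|\partial^\alpha(\rho^{-\beta}w)|\le C\rho^{-\beta}d^{-|\alpha|}\sum_{i\le|\alpha|}\vartheta^i|\nabla^iw| .
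\end{equation}
Since $(2m-1)s<n<2ms$, the Sobolev and Hardy inequalities give
\begin{equation}\label{hardy}
\|w-a_0\|_\infty+\sum_{i=1}^{2m}\big\|\vartheta^{i-2m}\nabla^iw\big\|_{L^s(\{|\tau-\tau_0|<1\})}\le C\|\xi_j\|\qquad\text{for all }\tau_0\in\R.
\end{equation}
In particular $w$ is uniformly close to $a_0$.

\emph{Step 2: the source is weakly close to $\mu$.} On the annulus $\ell/2\le|x|\le\ell$ the function $\vartheta$ is comparable to $\varepsilon/\ell$, and the annulus has volume comparable to $(\varepsilon/\ell)^n$ in $\mathcal C$. By \eqref{hardy}, the $L^s$-average of $\vartheta^i|\nabla^iw|$ over it is at most $C(\varepsilon/\ell)^{2m-n/s}\ell^{1/4}$ for $1\le i\le 2m$. Hence $w(\ell\,\cdot)\to a_0$ in $W^{2m,s}(B_1\setminus B_{1/2})$. By \eqref{eps}, $\ell^{-2m}\Psi_j(\ell\,\cdot)\to b\,\Gamma_0$ in the same space. The rescaled coefficients of $P_g$ converge to those of $(-\Delta)^m$. So in each chart
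\[
S(\ell\,\cdot)\to b\,S_0\quad\text{in }L^s(B_1),\qquad S_0=-[(-\Delta)^m,\chi]\Gamma_0,
\]
uniformly in $j$ and $\xi_j$. As $(-\Delta)^m(\chi\Gamma_0)=\delta_0-S_0$, we have $\int S_0=1$.

Together with \eqref{points}, this shows that $S$ is bounded in $L^s(K)$ and converges weakly to $\mu$ as $\ell\to0$, however the $\xi_j$ are chosen. Since $\mathcal G$ is compact, $\|\mathcal G(S-\mu)\|\to0$ uniformly in the $\xi_j$. Thus for small $\ell$ the function $U$ is defined, positive and uniformly bounded on $K$.

\emph{Step 3: the errors are small.} Where $\rho\ge1$, the function $\Psi_j$ is bounded, so $|I_j|\le C\Psi_j\le C\rho^{-\beta}$. Where $\rho\le1$, we have $\chi_j=1$ because $\varepsilon=o(\ell^2)$, and $\Psi_j$ is bounded below. There
\[
|I_j|=(U+\Psi_j)^p-U^p-\Psi_j^p\le C\Psi_j^{p-1}\le C\rho^{-2m}.
\]
Since $\beta\ge\frac12$ and $\rho=d/\vartheta$, in both cases
\begin{equation}\label{interaction}
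\rho^{\beta+2m}|I_j|\le C(\rho^{2m}+\rho^{1/2})\le Cd^{1/2}\vartheta^{-2m}.
\end{equation}
The metric is Euclidean at $\pm\varepsilon e$. Hence the coefficient of $\partial^\alpha$ in $P_g-(-\Delta)^m$ is $O(d^{1+|\alpha|-2m})$. With \eqref{deriv} and \eqref{sizes} we find
\[
|E_j|\le C\ell^{1/2}e^{-|\tau|/2}\,\mathbf 1_{\{\vartheta\ge\varepsilon/\ell\}}\sum_{i=0}^{2m}\vartheta^{i-2m}|\nabla^iw| .
\]
The terms with $i\ge1$ are controlled by \eqref{hardy}. The term with $i=0$, restricted to $\vartheta\ge\varepsilon/\ell$, has local $L^s$ norm at most $C(\ell/\varepsilon)^{2m-n/s}\le C\ell^{-1/6}$. As $\kappa<\frac12$, we conclude that
\begin{equation}\label{small}
\|E_j\|_{\mathcal Y}\le C\ell^{1/3}.
\end{equation}

\emph{Step 4: the fixed point.} By Lemma \ref{inner} and \eqref{small}, for small $\ell$ the map
\[
(\xi_j)_j\mapsto\big(\mathcal R(\mathcal N(\xi_j)+E_j)\big)_j
\]
sends the product of the balls $\|\xi_j\|\le\ell^{1/4}$ into itself. Fix such an $\ell$. In the weak topology this product is compact, convex and metrizable.

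Along a weakly convergent sequence, the $w_{\xi_j}$ converge locally uniformly and weakly in $W^{2m,s}_{\rm loc}$. Hence $S$ converges weakly in $L^s(K)$, and $U$ converges locally uniformly. The expressions $\mathcal N(\xi_j)$ and $E_j$ contain derivatives only linearly. They therefore converge in distributions and, being bounded, weakly in $\mathcal Y$. So the map is weakly continuous, and the Schauder--Tychonoff theorem provides a fixed point.

By \eqref{identity}, the corresponding $u$ solves \eqref{main} on $X\setminus F$. It is positive and continuous, hence smooth. Near $\Sigma$ it equals $U$, so \eqref{asym} holds. Near $\pm\varepsilon e$ we have $\rho=d(1+O(d))$ and $|\tau|=\ln(2\varepsilon/d)+O(d)$. The geodesic distance to the singular point is $d(1+O(d))$. Moreover $U$ is bounded there, and $w_{\xi_j}$ differs from a Delaunay profile by $O(e^{-\kappa|\tau|})$. Thus every point of $F$ is a Delaunay singularity.
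\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm1}}

Suppose that (a) holds. Then $v=r^\beta u$ solves $P_hv=v^p$ near $\Sigma$. The length of a normal geodesic in the metric $u^{2/\beta}g$ is $\int v^{1/\beta}dt$. By completeness this integral diverges for every such geodesic, so $k$ is admissible by Proposition \ref{obstruction}.

Conversely, let $k$ be admissible and take $u$ from Proposition \ref{glue}. By \eqref{asym}, $v^{1/\beta}\ge t^{-1/(2m)}/C$ near $\Sigma$, and $|dt|_h=1$ there. So every path tending to $\Sigma$ has infinite length. The same is true at $F$, where $u^{1/\beta}$ is comparable to $\dist(\cdot,F)^{-1}$. Hence the metric is complete.

Finally, $u^p$ is integrable near $F$ since $\beta p<n$. Cutting off a test function at distance $\lambda$ from $F$ produces an error $O(\lambda^{n-2m-\beta})=O(\lambda^\beta)$. Thus the equation holds in distributions across $F$. \qed

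\subsection{Proof of Theorem \ref{thm2}}

Here $\Sigma=\partial M$, $k=n-1$ and $\Theta(0)=(-1)^mc^{p-1}$.

(i) A compact connected manifold with non-empty boundary carries a smooth function $f$ without critical points. For even $m$ and large $\lambda$,
\[
P_ge^{\lambda f}=\big(\lambda^{2m}|\nabla f|^{2m}+O(\lambda^{2m-1})\big)e^{\lambda f}>0 .
\]
So some conformal metric has positive $Q$-curvature. The conclusions of Propositions \ref{outer} and \ref{glue} are conformally invariant, and therefore they hold for $g$. We conclude as in the proof of Theorem \ref{thm1}.

(ii) We first claim that Proposition \ref{outer} holds for the equation $P_gU=(-1)^mU^p+S$, with $U\sim c\,r^{-\beta}$. For even $m$ this was just shown. For odd $m$ take $v_0=c+Ar^\delta$ with $A\geq1$. By convexity and \eqref{radial},
\[
f_0:=P_hv_0+v_0^p\ge A\big(\Theta(-\delta)+pc^{p-1}+O(r)\big)r^\delta+O(r).
\]
Fix $\delta\in(0,1)$ so small that $\Theta(-\delta)+pc^{p-1}>0$. Then $f_0>0$ on a collar that does not depend on $A$. Outside this collar $v_0^p$ dominates when $A$ is large. Thus $0<f_0\le Cr^\delta$. The proofs of Lemma \ref{surj} and Proposition \ref{outer} now apply with the sign of the nonlinearity reversed.

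Next we repeat Section \ref{gluing}, with $\HH^n$ in place of $\mathcal C$ and $c$ in place of $a_0$. Let $\mathcal L=P_{\HH^n}-p\Theta(0)$. By Lemma \ref{model} below we can choose $q>2n$ such that $\mathcal L$ has a right inverse $G:L^q\to W^{2m,q}$. We use the reflexive spaces
\[
\mathcal X=W^{2m,s}(\HH^n)+W^{2m,q}(\HH^n),\qquad\mathcal Y=L^s(\HH^n)+L^q(\HH^n).
\]
Let $\Pi$ be a properly supported, isometry invariant parametrix, with $\mathcal L\Pi=1-R$. Then $R$ maps $\mathcal Y$ to $L^q$, so $\mathcal R=\Pi+GR$ is a bounded right inverse $\mathcal Y\to\mathcal X$. For $w=c+\psi$ with $\psi\in\mathcal X$ small, we have $P_{\HH^n}w-(-1)^mw^p=\mathcal L\psi-\mathcal N(\psi)$, where $|\mathcal N(\psi)|\le C\psi^2$. This replaces Lemma \ref{inner}.

Around $x_j$ we now use geodesic normal coordinates. On $\{|x|>\varepsilon\}$ we put
\[
\rho=\frac{|x|^2-\varepsilon^2}{2\varepsilon},\qquad d=|x|-\varepsilon,\qquad\vartheta=\frac d\rho .
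\]
Then $\rho^{-2}|dx|^2$ identifies $\{|x|>\varepsilon\}\cup\{\infty\}$ with $\HH^n$, and $\vartheta$ is again comparable to $\min(1,\dist(\cdot,o))$. In the definition of $E_j$ we replace $I_j$ by $(-1)^mI_j$. Then \eqref{identity} holds with left side $P_gu-(-1)^mu^p$. Estimate \eqref{deriv}, estimate \eqref{hardy} on balls of fixed radius, Step 2 and \eqref{interaction} are unchanged.

It remains to estimate $P_g-(-\Delta)^m$. Its top order coefficients are $O(|x|^2)$, and by Gauss's lemma its principal symbol vanishes in the radial direction. On the radial function $\rho^{-\beta}$ it is therefore $O(d^{1-2m}\rho^{-\beta})$. Applying \eqref{deriv} to $\rho^{-\beta}\psi$, we obtain
\[
|E_j|\le C\,\mathbf 1_{\{\vartheta\ge\varepsilon/\ell\}}\Big(\ell^{1/2}(d/|x|)^{1/2}\vartheta^{-2m}+\ell\sum_{i=0}^{2m}\vartheta^{i-2m}|\nabla^i\psi|\Big).
\]
The function $d/|x|$ is a boundary defining function of $\HH^n$, so its square root belongs to $L^q$. Hence \eqref{small} holds, and Step 4 yields a fixed point.

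We obtain a smooth positive solution outside the balls $\overline{B_\varepsilon(x_j)}$. Elements of $\mathcal X$ tend to zero at infinity of $\HH^n$, so $u\sim c\,d^{-\beta}$ at each of these balls. This and the behavior at $\partial M$ give completeness. The total volume of the balls is $O(J\varepsilon^n)$, which tends to zero with $\ell$. \qed

\section{Appendix: Proof of Proposition \ref{linear}}

We use two standard facts on manifolds of bounded geometry, valid for $1<q<\infty$. First, $(1-\Delta)^{-1}$ maps $L^q$ to $W^{2,q}$. Second, for a uniformly elliptic operator $L$ of order $2m$ with uniformly smooth coefficients, $\phi,L\phi\in L^q$ implies $\phi\in W^{2m,q}$, with the corresponding estimate.

We write $\HH=\HH^{k+1}=\{(r,y):r>0,\ y\in\R^k\}$. Then $\Delta_\HH=(r\partial_r)^2-kr\partial_r+r^2\Delta_y$, and the volume element is $r^{-k-1}dr\,dy$.

\begin{lemma}\label{hyp}
Let $q\in(2,\infty)$ and $\lambda=\gamma(k-\gamma)$, where $\re\gamma\le k/2$ and $\re\gamma\ne k/q$. Then $\Delta_\HH+\lambda:W^{2,q}\to L^q$ has a bounded right inverse.
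\end{lemma}

\begin{proof}
The spectrum of $-\Delta_\HH$ on $L^q$ is $\{\gamma(k-\gamma):k/q\le\re\gamma\le k/2\}$; see \cite{DST}. So we may assume $\re\gamma>k/q$. Fix $b\in(k/q,\re\gamma)$.

Let $\chi\in C_c^\infty(\R^k)$ be real, even and equal to one near zero. Define $(Tf)(r,\cdot)=\chi(\epsilon rD_y)f(r,\cdot)$. This is a symmetric mollification in $y$ at scale $\epsilon r$. It is bounded on $L^q$, and $\|(1-T)f\|_{q'}\le C\epsilon\|\nabla f\|_{q'}$. With $G_1=(\Delta_\HH-1)^{-1}$, duality gives
\[
\|G_1(1-T)\|_{L^q\to L^q}\le C\epsilon .
\]

The low frequencies are solved by integrating towards the boundary. Let $E(a,\xi)$, $0<a\le1$, solve
\[
\big((a\partial_a)^2-ka\partial_a+\lambda-a^2|\xi|^2\big)E=0,\qquad E(1,\xi)=0,\quad\partial_aE(1,\xi)=-1 .
\]
The exponents at $a=0$ are $\gamma$ and $k-\gamma$. Variation of constants and Gronwall's inequality give $|\partial_\xi^\alpha E|\le C_\alpha a^b$ for bounded $\xi$. Therefore $E(a,\cdot)\chi(\epsilon\,\cdot)$ is the Fourier transform of a function with $L^1$ norm at most $C_\epsilon a^b$. For $f\in C_c^\infty$ define
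\[
\widehat{G_2f}(r,\xi)=\int_r^\infty E(r/r',r'\xi)\,\chi(\epsilon r'\xi)\,\hat f(r',\xi)\,\frac{dr'}{r'} .
\]
Then $(\Delta_\HH+\lambda)G_2f=Tf$, and
\[
r^{-k/q}\|G_2f(r,\cdot)\|_{L^q(\R^k)}\le C_\epsilon\int_r^\infty(r/r')^{b-k/q}\,(r')^{-k/q}\|f(r',\cdot)\|_{L^q(\R^k)}\frac{dr'}{r'} .
\]
By Young's inequality $G_2$ is bounded on $L^q(\HH)$, and hence into $W^{2,q}$. Finally,
\[
(\Delta_\HH+\lambda)\big(G_2+G_1(1-T)\big)=1+(\lambda+1)G_1(1-T),
\]
and the right side is invertible for small $\epsilon$.
\end{proof}

Let $Z=(\R^n\setminus\R^k,r^{-2}|dx|^2)=\Sph^{n-k-1}\times\HH^{k+1}$. For $k=n-1$ we take $Z=\HH^n$.

\begin{lemma}\label{model}
Let $V_\infty\in\R$. For all $q\in(2,\infty)$ outside a countable set, $L_Z=P_Z-V_\infty:W^{2m,q}\to L^q$ has a bounded right inverse.
\end{lemma}

\begin{proof}
The operator $L_Z$ commutes with the isometries of both factors. On the spherical harmonics of a fixed degree it acts as an invariant differential operator of order $2m$ on $\HH$. Such an operator is a polynomial in $\Delta_\HH$, so it equals $(-1)^m\prod_{i=1}^m(\Delta_\HH+\lambda_i)$ with $\lambda_i\in\mathbb C$. Exclude the countably many $q$ for which Lemma \ref{hyp} does not apply to one of these factors. Then $L_Z$ has a right inverse $G_2$ on any finite sum of modes, which can be taken real. This settles the case $k=n-1$.

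In general let $G_1=(1-\Delta_Z)^{-m}$. Then $L_ZG_1=1+E$ with $E:L^q\to W^{1,q}$ bounded. Let $T$ be convolution on the sphere with the normalized kernel $(1+\theta\cdot\theta')^l$. It commutes with $E$, and its range consists of finitely many modes. As $l\to\infty$, $T$ tends strongly to the identity on $L^q(\Sph^{n-k-1})$. By Rellich's theorem on the sphere, $\|1-T\|_{W^{1,q}(Z)\to L^q(Z)}\to0$. Hence
\[
L_Z\big(G_2T+G_1(1-T)\big)=1+(1-T)E
\]
is invertible for large $l$.
\end{proof}

We now prove Proposition \ref{linear}. Let $V_\infty$ be the limit of $V$, and take $q$ as in Lemma \ref{model}. Cover $\Sigma$ by finitely many charts $O_i$ over which the normal bundle is trivial and $g_\Sigma$ is uniformly close to the Euclidean metric. In the Fermi coordinates over $O_i$,
\[
L-L_Z=\sum_{|\alpha|\le2m}a_\alpha\,r^{|\alpha|}\partial^\alpha .
\]
The $a_\alpha$ are as small as we wish on $\{r<r_0\}$ if first the charts and then $r_0$ are small. Extend them by zero to $Z$. By Lemma \ref{model} and a Neumann series, the resulting perturbations of $L_Z$ have right inverses $G^{(i)}$, bounded independently of $r_0$.

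Let $\varphi_i$ be a partition of unity on $\Sigma$ subordinate to the $O_i$, and let $\tilde\varphi_i\in C_c^\infty(O_i)$ equal one on the support of $\varphi_i$. Extend these functions constantly along the normal geodesics. Their derivatives with respect to $h$ are $O(r)$. On $L^q(\{r<r_0\})$ we thus have
\[
L\sum_i\tilde\varphi_iG^{(i)}\varphi_i=1+\sum_i[L,\tilde\varphi_i]G^{(i)}\varphi_i=1+O(r_0).
\]
For small $r_0$ this gives a right inverse of $L$ on $\{r<r_0\}$. Combine it with an interior parametrix by means of cutoffs in $r$. The remaining errors are supported in a fixed compact set and gain one derivative, so they are compact on $L^q$. \qed

\end{document}
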